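\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[One copy of a monotone pattern is rare]{Permutations with exactly one copy of a monotone pattern of length $k$ are exponentially rare, and a nonrationality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the number of permutations of length $n$ that have exactly one decreasing subsequence of length $k$ to the number of those that have none. The injection of B\'ona and Burstein bounds the ratio by $(k-1)^4$. We prove that the ratio is exponentially small in $k$, uniformly in $n$, and we give a matching lower bound. So for large $k$, the injection can shorten permutations by $\Theta(k/\log k)$ entries, and by no more. It also follows that a random permutation has a unique longest increasing subsequence with probability $e^{-\Theta(\sqrt n)}$. Finally, we extend the nonrationality theorem of B\'ona and Burstein to a positive proportion of all patterns.
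\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{copy} of the pattern $q=q_1q_2\cdots q_k$ in a permutation $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $q$. A permutation with no copy of $q$ \emph{avoids} $q$. For instance, $25314$ has exactly one copy of $321$, namely $531$, and it avoids $1234$. We write $\mathfrak S_n(q)$ and $\mathfrak S_n(q,1)$ for the sets of permutations of length $n$ with no copy and with exactly one copy of $q$, and $S_n(q)$ and $S_n(q,1)$ for their sizes.

Noonan \cite{noonan} found that $S_n(321,1)=\frac3n\binom{2n}{n+3}$, which is asymptotic to $3S_n(321)$. Short proofs were given by Burstein \cite{burstein} and Zeilberger \cite{zeilberger}. Building on these, B\'ona and Burstein \cite{bb} constructed, for every $k\ge3$, an injection
\begin{equation} \label{bbinj}
\mathfrak S_n(k\cdots21,1)\to\mathfrak S_{n+2}((k-1)k\cdots21).
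\end{equation}
The two patterns here have equally many avoiders of each length \cite{bwx}. Together with an easy lower bound, this gives, for $n\ge k$,
\begin{equation} \label{old}
(k-1)^{-2k}\le \frac{S_n(k\cdots21,1)}{S_n(k\cdots21)}\le (k-1)^4 .
\end{equation}
Waite \cite{waite1} extended the construction to any fixed number of copies. For one copy, his map also adds two entries, and so it gives the same bound.

In this paper, we show that both sides of \eqref{old} are far from the truth. We prove in Theorems \ref{upper} and \ref{lower} that there are absolute constants $C$ and $0<\eta<\theta<1$ so that for all $n\ge k\ge3$,
\begin{equation} \label{main}
(\eta t)^k\le \frac{S_n(k\cdots21,1)}{S_n(k\cdots21)}\le C\min(\theta,16t)^k,
\qquad\text{where } t=\min(1,n/k^2).
\end{equation}
In particular, the ratio is $e^{-\Theta(k)}$ as $k\to\infty$, uniformly for $n\ge k^2$. It follows that the shortest length that can replace $n+2$ in \eqref{bbinj} is $n-\Theta(k/\log k)$.

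As \eqref{main} is uniform, we can sum it over $k$. This shows that $n!\,e^{-\Theta(\sqrt n)}$ permutations of length $n$ have a unique longest increasing subsequence. B\'ona and DeJonge \cite{dejonge} studied such permutations under the extra condition that they avoid a pattern of length three. The typical number of longest increasing subsequences was studied numerically in \cite{krabbe}.

B\'ona and Burstein also proved that the generating function of the numbers $S_n(q,1)$ is not rational if $q$ is a skew sum $321\ominus\rho$, that is, if $q$ starts with $k(k-1)(k-2)$. Waite \cite{waite2}, working toward a conjecture of Conway and Guttmann \cite{conway}, added the patterns $23\cdots k1$, $3412$ and $4213$. These results cover a vanishing proportion of the patterns of length $k$. In Section \ref{sec:nonrat}, we prove nonrationality for almost all patterns that start with $k$, including all $321\ominus\rho$, and for all simple patterns. The proportion of patterns that are simple tends to $e^{-2}$ \cite{aak}.

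Our starting point is a version of \eqref{bbinj} with a larger domain, which we prove in Section \ref{sec:inj}. It lets us modify a permutation at many places along its unique copy, and still count the results. Modification along a longest path is also the method by which Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{dknps} found exponentially many maximal paths in lattice last-passage percolation.

\section{An injection for a larger set of permutations} \label{sec:inj}

Taking reverses, we will work with the increasing pattern. In Sections \ref{sec:inj}--\ref{sec:lower}, we fix $k\ge3$ and write
\[
A_n=S_n(12\cdots k),\qquad \mathcal U_n=\mathfrak S_n(12\cdots k,1),\qquad U_n=|\mathcal U_n| .
\]
We view an entry as the point (position, value). Any finite set of points with distinct positions and distinct values represents a permutation, so we can insert entries at non-integer coordinates. A \emph{chain} is an increasing subsequence, and a \emph{$j$-chain} is a chain with $j$ entries.

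We will need the following estimates.

\begin{proposition} \label{ratio}
For all $m\ge1$, we have
\[
\frac{\min(m,k^2)}{64}\le \frac{A_m}{A_{m-1}}\le \min(m,(k-1)^2).
\]
Furthermore, $m!-A_m\le m!\,(e^2m/k^2)^k$. In particular, $A_m\ge m!/2$ if $m\le k^2/16$.
\end{proposition}

\begin{proof}
A random permutation of length $m$ has $\binom mk/k!\le(e^2m/k^2)^k$ $k$-chains on average. This proves the last two claims.

Rains \cite{rains} proved that $A_m$ is the expectation of $|\operatorname{tr}M|^{2m}$, where $M$ is a Haar distributed unitary matrix of order $k-1$. So $A_m/A_{m-1}$ is at most $(k-1)^2$, and it is nondecreasing in $m$ by the Cauchy--Schwarz inequality. Deleting the largest entry shows that it is at most $m$. If $m\le k^2/16$, then it is at least $m/2$. So for larger $m$ it is at least $\max(1,\lfloor k^2/16\rfloor/2)\ge k^2/64$.
\end{proof}

Call an entry an \emph{anchor} if exactly one entry is southwest of it. The next map records an anchor by shifting left-to-right minima. A similar shift of $321$-avoiding permutations appears in \cite[Lemma 4.2]{dejonge}.

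\begin{proposition} \label{anchor}
There are at most $A_{n+1}$ pairs $(\pi,u)$ in which $\pi\in\mathfrak S_n(12\cdots k)$ and $u$ is an anchor of $\pi$.
\end{proposition}

\begin{proof}
Let $\mu_j=(c_j,d_j)$, for $1\le j\le m$, be the left-to-right minima of $\pi$, from left to right. Color them red and the other entries blue. The blue entries contain no $(k-1)$-chain. Let $\mu_i$ be the entry southwest of $u$, and let $c$ be the position of $u$. Then $\mu_{i+1},\dots,\mu_m$ are to the right of $u$. Replace them by the red entries
\[
(c+\tfrac12,d_{i+1}),\ (c_{i+1},d_{i+2}),\ \dots,\ (c_m,d_{m+1}),\qquad\text{where } d_{m+1}=0 .
\]
(If $i=m$, we just add the first of these.) The red entries are still decreasing, so the new permutation avoids $12\cdots k$.

A blue entry that was northeast of some $\mu_j$ with $j>i$ is northeast of two of the new entries. A blue entry to the right of $u$ that is northeast of some $\mu_j$ with $j\le i$ is also northeast of the first new entry. So the red entries are still the left-to-right minima, and $u$ is now the rightmost anchor. Therefore, we can find $u$ and undo the shift.
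\end{proof}

Let $\mathcal P_n$ be the set of permutations of length $n$ that have a $k$-chain, and in which all $k$-chains have the same first three entries. Clearly, $\mathcal U_n\subseteq\mathcal P_n$. The idea of splitting an entry in the following proof comes from \cite{burstein,zeilberger,bb}.

\begin{proposition} \label{three}
We have $|\mathcal P_n|\le A_{n+2}$.
\end{proposition}

\begin{proof}
Let $x_j=(p_j,v_j)$, for $j=1,2,3$, be the common first entries of the $k$-chains of $\pi\in\mathcal P_n$. Then $x_2$ is an anchor. Replace $x_3$ by $y=(p_2-\frac12,v_3)$ and $y'=(p_3,v_2-\frac12)$. The subsequence $yx_2y'$ is decreasing, and $x_2$ is still an anchor.

A $k$-chain of the new permutation would contain exactly one of $y$ and $y'$, by symmetry $y$. Its entries before $y$ are southwest of $x_3$ and differ from $x_2$, so there is at most one of them. Its entries after $y$ are northeast of $x_2$ and differ from $x_3$, so there are at most $k-3$ of them. Hence there is no $k$-chain.

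Given $x_2$, we find $y$ immediately to its left and $y'$ immediately below it, and so we recover $\pi$. Now apply Proposition \ref{anchor} for length $n+1$.
\end{proof}

\begin{example}
Let $k=3$ and $\pi=68374152$, so that $x_1x_2x_3=345$. Splitting the entry $5$ yields $793865142$, with the anchor $5$. Shifting the left-to-right minima then yields $8\ 10\ 4\ 9\ 7\ 6\ 2\ 1\ 5\ 3$, whose rightmost anchor is $6$.
\end{example}

\section{The upper bound} \label{sec:upper}

In the three lemmas below, we assume that $n\ge k\ge6$. Let $\pi\in\mathcal U_n$, and let $x_1\cdots x_k$ be its $k$-chain, with $x_j=(p_j,v_j)$. Call the other entries \emph{ordinary}. With the auxiliary points $x_0=(0,0)$ and $x_{k+1}=(n+1,n+1)$, define the \emph{gaps}
\[
a_j=p_{j+1}-p_j,\qquad b_j=v_{j+1}-v_j .
\]
Let $\tau$ be the pattern of the ordinary entries. Let $g_j$ (resp.\ $h_j$) be the number of ordinary entries to the left of (resp.\ below) $x_j$. The triple $(\tau,g,h)$ determines $\pi$, and $a_j=g_{j+1}-g_j+1$.

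Next we measure how far $x_j$ can move to the right before a second $j$-chain ends in it. For $2\le j\le k$ and $T\le n-k$, consider the set consisting of $x_1,\dots,x_{j-1}$ and those of the $T$ leftmost ordinary entries that are below $x_j$. Let $T_j$ be the largest $T$ for which this set has only one $(j-1)$-chain. Then $T_j\ge g_j$, since $\pi\in\mathcal U_n$. Note that $T_j$ depends only on $\tau$, $h$ and $g_1,\dots,g_{j-1}$. Set
\[
r_j=T_j-g_j+1,\qquad s_j=\min(a_j,r_j).
\]
These are positive integers, and
\begin{equation} \label{slack}
x_1\cdots x_{j-1}\text{ is the only $(j-1)$-chain of $\pi$ strictly southwest of }(p_j+s_j,v_j).
\end{equation}

Our first lemma inserts entries. It shows that few permutations have many large products $s_jb_{j-1}$.

\begin{lemma} \label{insert}
We have
\[
\sum_{\pi\in\mathcal U_n}\ \prod_{j=4}^k\Bigl(1+\frac{s_jb_{j-1}}{k^2}\Bigr)\le k^5A_n .
\]
In particular, $\sum_\pi a_i\le k^7A_n$ and $\sum_\pi b_i\le k^7A_n$ for $1\le i<k$.
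\end{lemma}

\begin{proof}
Choose a set $J\subseteq\{4,\dots,k\}$ of size $m$. For each $j\in J$, insert an entry $y_j$ with half-integer coordinates into the rectangle $(p_j,p_j+s_j)\times(v_{j-1},v_j)$. There are $\prod_{j\in J}s_jb_{j-1}$ ways to do this. Consider a $k$-chain that contains new entries, and cut it at those entries.
\begin{itemize}
\item If its first new entry is $y_j$, then by \eqref{slack} at most $j-1$ entries precede $y_j$. If there are $j-1$, they are $x_1,\dots,x_{j-1}$.
\item Suppose that $\ell$ entries lie between its consecutive new entries $y_i$ and $y_j$. Together with $x_1,\dots,x_{i-1}$, they form a chain that lies in the region of \eqref{slack} and misses $x_i$. So $i-1+\ell\le j-2$, that is, $\ell\le j-i-1$.
\item The entries after its last new entry $y_i$, together with $x_1,\dots,x_{i-1}$, form a chain of $\pi$ that misses $x_i$. So there are at most $k-i$ of them.
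\end{itemize}
These bounds and the number of new entries in the chain add up to $k$, so all the bounds are attained. Hence the chain starts with $x_1\cdots x_{j-1}y_j$ for some $j\ge4$.

It follows that the new permutation is in $\mathcal P_{n+m}$, and that $x_1\cdots x_k$ is its $k$-chain with the lexicographically first sequence of positions. The rectangle $(p_j,p_{j+1})\times(v_{j-1},v_j)$ contains no entry of $\pi$, since such an entry could replace $x_j$. So we can also identify the $y_j$, and the construction is injective. By Propositions \ref{three} and \ref{ratio},
\[
\sum_{\pi}\sum_{|J|=m}\prod_{j\in J}s_jb_{j-1}\le A_{n+m+2}\le k^{2m+4}A_n .
\]
Dividing by $k^{2m}$ and summing over $0\le m\le k-3$ proves the first claim.

As $s_j\ge1$, the bound on $\sum_\pi b_i$ follows for $i\ge3$. The other bounds follow by symmetry: rotation by $180^\circ$ interchanges $b_i$ and $b_{k-i}$, and taking inverses interchanges $a_i$ and $b_i$.
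\end{proof}

Our second lemma slides entries. It shows that consecutive gaps are rarely very different, and that $r_j$ is rarely much smaller than $a_j$.

\begin{lemma} \label{slide}
Let either $d_j=a_{j-1}$ for all $j$, or $d_j=r_j$ for all $j$. Then
\[
\sum_{\pi\in\mathcal U_n}\ \prod_{j=2}^{k-2}\Biggl(1+\frac{a_j}{2\sqrt{d_j(a_{j-1}+a_j)}}\Biggr)\le 2^kA_{n+2}.
\]
\end{lemma}

\begin{proof}
For $2\le j\le k-2$, choose one of the $a_j$ integers $g_j'\in[g_j,g_{j+1}]$. For the other $j$, let $g'_j=g_j$. Move $x_j$ to the right past $g_j'-g_j$ ordinary entries, keeping its position less than $p_{j+1}$, and call it $z_j$. We get a permutation $\pi'$ in which $z_1\cdots z_k$ is a chain. Set $z_0=x_0$.

Let $0\le i<j\le k$. A chain of ordinary entries between $z_i$ and $z_j$ lies between $x_i$ and $x_{j+1}$. As $\pi\in\mathcal U_n$, it has at most $j-i-1$ entries. Similarly, for any $i\le k$, a nonempty chain of ordinary entries northeast of $z_i$ has at most $k-i-1$ entries. So each $k$-chain $w_1\cdots w_k$ of $\pi'$ ends in $z_k$, and if it contains $z_j$, then $w_j=z_j$.

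Suppose that such a chain differs from $z_1\cdots z_k$, and let $w_{i+1}\cdots w_l$ be its last maximal run of ordinary entries. If $w_l$ were to the left of $x_{l+1}$, then $x_1\cdots x_iw_{i+1}\cdots w_lx_{l+1}\cdots x_k$ would be a second $k$-chain of $\pi$. So the position of $w_l$ is between those of $x_{l+1}$ and $z_{l+1}$. This has two consequences. First, $x_{l+1}$ has moved, so $l+1\le k-2$. Thus all $k$-chains of $\pi'$ have the same last three entries. Second, $w_l$ is to the right of $z_l$. Thus $z_1\cdots z_k$ is the lexicographically first $k$-chain when positions are read from the last entry backwards, and so $\pi'$ determines $(\tau,h,g')$. By Proposition \ref{three}, rotated by $180^\circ$, at most $A_{n+2}$ triples $(\tau,h,g')$ occur.

Now give the pair $(\pi,g')$ the weight $\omega_2\cdots\omega_{k-2}$, where
\[
\omega_j=\frac12\,\mathbf 1_{g_j=g'_j}+\frac1{4\sqrt{d_jR_j}},\qquad R_j=g'_j-g_{j-1}+1 .
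\]
Fix $(\tau,h,g')$. This fixes $g_1$, $g_{k-1}$ and $g_k$, and $\omega_j$ then depends only on $g_1,\dots,g_j$. Given $g_1,\dots,g_{j-1}$, there are at most $R_j$ possible values of $g_j$, and they give distinct positive integers $d_j$. Since $\sum_{d=1}^Rd^{-1/2}\le2\sqrt R$, the sum of $\omega_j$ over these values is at most $1$. Summing over $g_{k-2},\dots,g_2$ in this order, we see that each triple receives total weight at most $1$. So the sum of all weights is at most $A_{n+2}$.

On the other hand, fix $\pi$. As $R_j\le a_{j-1}+a_j$, the sum of $\omega_j$ over $g'_j$ is at least half of the $j$th factor in our statement. The result follows.
\end{proof}

Our third lemma deletes entries. It shows that the products $a_jb_j$ are rarely much smaller than $k^2$.

\begin{lemma} \label{delete}
We have
\[
\sum_{\pi\in\mathcal U_n}\ \prod_{j=2}^{k-2}\frac{a_{j-1}b_{j-1}}{(a_{j-1}+a_j)^2(b_{j-1}+b_j)^2}\le A_{n-k+4}.
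\]
\end{lemma}

\begin{proof}
Deleting $x_3,\dots,x_{k-1}$ leaves an element of $\mathfrak S_{n-k+3}(12\cdots k)$ with the anchor $x_2$. By Proposition \ref{anchor}, at most $A_{n-k+4}$ such pairs occur. Each pair determines the coordinates of $x_1$ and $x_2$ in $\pi$, hence $a_1$ and $b_1$. Together with $a_j$ and $b_j$ for $2\le j\le k-2$, it determines the coordinates of the deleted entries, hence $\pi$. For $c>0$ we have $\sum_{a\ge1}c/(c+a)^2\le1$. Summing over the gaps in decreasing order of $j$, we see that each pair contributes at most $1$.
\end{proof}

We can now combine the three lemmas.

\begin{theorem} \label{upper}
There are absolute constants $C$ and $\theta<1$ so that for all $n\ge k\ge3$, with $t=\min(1,n/k^2)$,
\[
S_n(k\cdots21,1)\le C\min(\theta,16t)^k\,S_n(k\cdots21).
\]
\end{theorem}

\begin{proof}
We will have $\theta\ge1/2$. If $n\le k^2/16$, then Proposition \ref{ratio} gives $U_n\le2(e^2t)^kA_n$, which suffices. So let $n>k^2/16$, in which case we need to show that $U_n\le C\theta^kA_n$. As $U_n\le A_{n+2}\le k^4A_n$, we can assume that $k\ge32$. Then $n-k\ge k^2/32$, so $A_{n-k+4}\le(2048/k^2)^{k-4}A_n$.

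For $\pi\in\mathcal U_n$, let $G=a_1+a_2+a_3+b_1+b_2$, and define the following products over $2\le j\le k-2$:
\begin{align*}
V&=\prod\frac{a_{j-1}+a_j}{a_{j-1}}, & W&=\prod\frac{b_{j-1}+b_j}{b_{j-1}},\\
Y&=\prod\frac{a_j^2}{s_j(a_{j-1}+a_j)}, & Z&=\prod\frac{k^2a_{j-1}b_{j-1}}{(a_{j-1}+a_j)^2(b_{j-1}+b_j)^2}.
\end{align*}
We claim that each of the five quantities $G,\sqrt V,\sqrt W,\sqrt Y,Z$ has sum at most $K^kA_n$ over $\mathcal U_n$, for an absolute constant $K\ge1$.

For $G$ and $Z$, this follows from Lemmas \ref{insert} and \ref{delete}. If $\lambda\ge1$ is the $j$th factor of $V$, then the $j$th factor in Lemma \ref{slide} with $d_j=a_{j-1}$ is $1+(\lambda-1)/(2\sqrt\lambda)\ge\sqrt\lambda/2$. This proves the claim for $\sqrt V$, and, taking inverses, for $\sqrt W$. The $j$th factor in Lemma \ref{slide} with $d_j=r_j$ is at least $a_j/(2\sqrt{s_j(a_{j-1}+a_j)})$. Indeed, this is clear if $s_j=r_j$, and the last expression is less than $1$ if $s_j=a_j$. This proves the claim for $\sqrt Y$.

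Call $\pi$ \emph{regular} if all five quantities are at most $(2K)^k$. Then at most $5\cdot2^{-k}A_n$ elements of $\mathcal U_n$ are not regular. The definitions give the identity
\[
V^3W^2YZ=\frac{a_{k-2}^2}{a_1^2}\prod_{j=2}^{k-2}\frac{k^2}{s_jb_{j-1}} .
\]
As $a_1^2s_2s_3b_1b_2\le G^6$, every regular $\pi$ satisfies
\[
\prod_{j=4}^{k-2}\frac{k^2}{s_jb_{j-1}}\le G^6V^3W^2YZ\le(2K)^{19k}.
\]
This product has $k-5\ge k/2$ factors. So the numbers $s_jb_{j-1}/k^2$, for $4\le j\le k-2$, have geometric mean at least $\gamma=(2K)^{-38}$. By the convexity of $u\mapsto\log(1+e^u)$, the summand of $\pi$ in Lemma \ref{insert} is at least $(1+\gamma)^{k-5}$. Therefore,
\[
U_n\le\bigl(5\cdot2^{-k}+k^5(1+\gamma)^{5-k}\bigr)A_n,
\]
and any $\theta$ with $1/(1+\gamma)<\theta<1$ will do.
\end{proof}

\section{The lower bound, and two consequences} \label{sec:lower}

We will plant a $k$-chain near the northwest corner of a random avoider. To do so, we need to know that there are no long chains close to the left or the top edge.

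\begin{lemma} \label{prefix}
Let $\tau$ be a uniformly random element of $\mathfrak S_N(12\cdots k)$, let $w\le N$, and let $\ell\ge1$. The probability that the first $w$ entries of $\tau$ contain an $\ell$-chain is at most $(e^2w/\ell^2)^\ell$. The same holds for the $w$ largest entries.
\end{lemma}

\begin{proof}
The Robinson--Schensted correspondence \cite{schensted} identifies our permutations with the pairs $(P,Q)$ of standard tableaux of the same shape, with $N$ boxes and fewer than $k$ columns. The longest chain among the first $w$ entries is as long as the number of labels at most $w$ in the first row of $Q$.

If there are at least $\ell$ such labels, record the set of the first $\ell$ of them. Replace these by $1,\dots,\ell$, and replace the other labels of $Q$ by $\ell+1,\dots,N$, preserving their order. The new pair corresponds to an avoider whose first $\ell$ entries increase. There are at most $A_N/\ell!$ such avoiders, since rearranging those entries creates no new chains. So our probability is at most $\binom w\ell/\ell!\le(e^2w/\ell^2)^\ell$. The last claim follows by reflection in the antidiagonal.
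\end{proof}

A \emph{grid} consists of $k$ vertical and $k$ horizontal lines. These cut a permutation into possibly empty \emph{columns} $0,\dots,k$, from west to east, and \emph{rows} $0,\dots,k$, from south to north. Column $i$ and row $j$ meet in the \emph{cell} $(i,j)$. For $0\le a\le b\le k$, let $B(a,b)$ be the union of the cells $(i,j)$ with $a\le i,j\le b$. \emph{Planting} means adding, for each $j$, an entry $x_j$ at the intersection of the $j$th vertical and the $j$th horizontal line. The result has only one $k$-chain provided that, before planting,
\begin{equation} \label{criterion}
\text{every nonempty chain in $B(a,b)$ has fewer than $b-a$ entries, for all $a\le b$.}
\end{equation}
Indeed, a part of a chain that lies between $x_a$ and $x_{b+1}$ is in $B(a,b)$, and it takes the place of the $b-a$ entries $x_{a+1},\dots,x_b$.

\begin{theorem} \label{lower}
There is an absolute constant $\eta>0$ so that for all $n\ge k\ge3$, with $t=\min(1,n/k^2)$,
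\[
S_n(k\cdots21,1)\ge(\eta t)^k\,S_n(k\cdots21).
\]
\end{theorem}

\begin{proof}
Let $N=n-k$. By Proposition \ref{ratio}, we have $A_N\ge(tk^2)^{-k}A_n$. Taking skew sums with $12\cdots k$ shows that $U_n\ge A_N$. This gives $U_n\ge(t/100)^kA_n$ if $tk\le10$. So we can assume that $k\ge10$ and $n\ge10k$. Set $\varepsilon=10^{-3}$ and $\delta=\varepsilon t$. All implied constants below are absolute.

\emph{Choosing a grid.} A grid for permutations of length $N$ is given by the numbers $\alpha_i$ of positions in column $i$ and the numbers $\beta_i$ of values in row $i$. We use the grids in which
\[
\lfloor\delta i/2\rfloor\le\alpha_i\le\delta i\quad\text{and}\quad\lfloor\delta i/2\rfloor\le\beta_{k-i}\le\delta i\qquad(0\le i<k).
\]
All such choices are possible, since $\delta k^2\le N$. Their number is at least $\bigl((\delta/2)^{k-1}(k-1)!\bigr)^2\ge e^{-O(k)}(tk)^{2k}$.

Fix one of these grids, and let $\tau$ be a uniformly random element of $\mathfrak S_N(12\cdots k)$. Consider the following condition.
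\begin{itemize}
\item[(i)] For each $b<k$, all chains of $\tau$ in columns $0,\dots,b$, and all chains of $\tau$ in rows $k-b,\dots,k$, have at most $b/3$ entries.
\end{itemize}
If $b<k$ and $b<3\ell$, then these columns contain at most $5\varepsilon\ell^2$ entries, and so do these rows. By Lemma \ref{prefix}, condition (i) fails with probability at most $2\sum_{\ell\ge1}(5e^2\varepsilon)^\ell<1/10$.

For $1\le\ell<k$, call an $\ell$-chain of points of $\{1,\dots,N\}^2$ \emph{crowded} if it lies in some $B(a,b)$ with $0<a\le b<k$ and $b-a<3\ell$. For a given $a$, there are at most $3\ell\delta k$ available positions and at most as many values. So the number of crowded $\ell$-chains is at most
\begin{equation} \label{crowded}
k\bigl((3\ell\delta k)^\ell/\ell!\bigr)^2\le k(3e\varepsilon tk)^{2\ell}.
\end{equation}
Each of them is a subset of $\tau$ with probability at most $A_{N-\ell}/A_N\le(128/(tk^2))^\ell$, since $N-\ell\ge n/2$. So the sum of the lengths of the crowded chains of $\tau$ has expectation at most $k\sum_{\ell\ge1}\ell(1152e^2\varepsilon^2)^\ell<k/100$. Hence the next condition fails with probability at most $1/5$.
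\begin{itemize}
\item[(ii)] The sum of the lengths of the crowded chains of $\tau$ is at most $k/20$.
\end{itemize}
Call a pair consisting of a grid and a permutation $\tau$ \emph{good} if (i) and (ii) hold. The number of good pairs is at least $e^{-O(k)}(tk)^{2k}A_N\ge e^{-O(k)}t^kA_n$.

\emph{Repairing a good pair.} Choose a maximal family of pairwise disjoint crowded chains of $\tau$. Let $D$ be its union, and let $m=|D|\le k/20$. Delete $D$, leaving the lines in place. By (i) and maximality,
\begin{equation} \label{sparse}
\text{if $(a,b)\ne(0,k)$, then chains of $\tau\setminus D$ in $B(a,b)$ have at most $(b-a)/3$ entries.}
\end{equation}
To restore the length, insert one entry, called a \emph{filler}, into each cell $(j,j+2)$ with $j=\lceil k/4\rceil+4i$ and $1\le i\le m$. Note that $k/4\le j<j+2\le3k/4$. So before the deletion, each column and each row that we use had at least $\delta k/8$ slots for a new entry. Deleting an entry at most halves the number of slots in its column, and the same goes for its row. Thus the fillers can be inserted in at least $4^{-m}(\delta k/8)^{2m}\ge e^{-O(k)}(tk)^{2m}$ ways.

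Let us verify \eqref{criterion}. First let $(a,b)\ne(0,k)$, and let $r=b-a$. If $r\le1$, then $B(a,b)$ is empty. Otherwise, a chain in $B(a,b)$ has at most $r/3+(r+2)/4<r$ entries. In $B(0,k)$, a chain without fillers has fewer than $k$ entries, as $\tau$ avoids $12\cdots k$. A chain with a filler in the cell $(j,j+2)$ lies in $B(0,j+2)\cup B(j,k)$, so it has at most $(k+2)/3+m<k$ entries. Therefore, planting yields some $\pi\in\mathcal U_n$, and different ways of inserting the fillers yield different permutations $\pi$.

\emph{Counting preimages.} The permutation $\pi$ determines its $k$-chain, hence the lines. By \eqref{sparse}, the fillers are the only entries in cells of the form $(j,j+2)$. So $\pi$ determines $m$, and the pattern of $\tau\setminus D$ with its lines. To recover the original grid, we need the number of points of $D$ in each column and each row. There are at most $\binom{k+m}{m}^2=e^{O(k)}$ possibilities for these. Given the grid, the number of possibilities for $D$ is at most the coefficient of $u^m$ in $\prod_\Gamma(1+u^{|\Gamma|})$, where $\Gamma$ runs over the crowded chains. Substituting $u=(tk)^{-2}$ and using \eqref{crowded}, we see that this coefficient is at most
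\[
(tk)^{2m}\exp\Bigl(k\sum_{\ell\ge1}(3e\varepsilon)^{2\ell}\Bigr)\le e^k(tk)^{2m}.
\]
Finally, $D$ and the pattern of $\tau\setminus D$ determine $\tau$.

So for each $m$, a good pair has at least $e^{-O(k)}(tk)^{2m}$ images, and an image has at most $e^{O(k)}(tk)^{2m}$ preimages. Images that belong to different values of $m$ are different. It follows that $U_n\ge e^{-O(k)}t^kA_n$.
\end{proof}

We can now say how far the length in \eqref{bbinj} can be reduced.

\begin{corollary}
Let $\Delta_k$ be the largest integer $d\le k$ so that for all $n\ge k$ there exists an injection
\[
\mathfrak S_n(k\cdots21,1)\to\mathfrak S_{n-d}((k-1)k\cdots21).
\]
Then $\Delta_k=\Theta(k/\log k)$ as $k\to\infty$.
\end{corollary}

\begin{proof}
The set on the right has $A_{n-d}$ elements \cite{bwx}. Let $0\le d\le k$. By Theorem \ref{upper} and Proposition \ref{ratio}, we have $U_n\le C\theta^kk^{2d}A_{n-d}$. So the injections exist if $k^{2d}\le\theta^{-k}/C$. Conversely, if there is an injection for $n=k^2+k$, then $\eta^kA_n\le A_{n-d}\le(64/k^2)^dA_n$, and so $d=O(k/\log k)$.
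\end{proof}

\begin{corollary}
A uniformly random permutation of length $n$ has a unique longest increasing subsequence with probability $e^{-\Theta(\sqrt n)}$ as $n\to\infty$.
\end{corollary}

\begin{proof}
The number of such permutations is $\sum_kS_n(12\cdots k,1)$. By Proposition \ref{ratio}, at most $d^{2n}$ permutations of length $n$ have no $(d+1)$-chain. So the terms with $k\le\sqrt n/2$ add up to at most $(n/4)^n\le(e/4)^nn!$. By Theorem \ref{upper}, the other terms add up to $O(\theta^{\sqrt n/2}n!)$. For the lower bound, let $k=\lceil4\sqrt n\rceil$. Then $A_n\ge n!/2$ and $t\ge1/25$, so Theorem \ref{lower} gives $U_n\ge(\eta/25)^kn!/2$.
\end{proof}

Note that our $\theta$ is very close to $1$, so Theorem \ref{upper} improves on \eqref{old} only for large $k$. We have not determined the exact exponential rate. Also, the inequality $S_n(k\cdots21,1)\le S_n(k\cdots21)$ holds for all $n$ when $k$ is large, and fails for $k=3$, but we have not been able to decide whether it holds for all $k\ge4$.

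\section{Nonrationality} \label{sec:nonrat}

Now let $q$ be any pattern of length $k\ge3$, and set
\[
A_q(z)=\sum_{n\ge0}S_n(q)z^n,\qquad U_q(z)=\sum_{n\ge0}S_n(q,1)z^n .
\]
The convergence radius $R$ of $A_q$ is at most $1$, and it is positive by the Marcus--Tardos theorem \cite{marcus}. For $n\ge k$, we have
\begin{equation} \label{trivial}
S_{n-k}(q)\le S_n(q,1)\le n^2S_{n-1}(q).
\end{equation}
For the first inequality, take the direct sum of an avoider with $q$ if $q$ is sum-indecomposable, and the skew sum otherwise. For the second, delete an entry of the copy. So $U_q$ also has convergence radius $R$.

The proof of nonrationality in \cite{bb} shows that $U_q(R)<\infty$. That is false already for $q=132$, but a weaker property is enough.

\begin{lemma} \label{integral}
If $\int_0^RU_q(z)\,dz<\infty$, then $U_q(z)$ is not rational.
\end{lemma}

\begin{proof}
By Pringsheim's theorem \cite[Theorem IV.6]{flajolet}, $U_q$ is singular at $R$. A rational function is not integrable up to a singularity.
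\end{proof}

\subsection{Patterns that start with their largest entry}

For separable patterns, a bound of the following kind is given in \cite{waite2}.

\begin{theorem} \label{first}
If $q_1=k$, then $S_n(q,1)\le(n+1)S_{n+1}(q)$ for all $n$. If, in addition, $A_q(R)<\infty$, then $U_q(z)$ is not rational.
\end{theorem}

\begin{proof}
Let $\pi\in\mathfrak S_n(q,1)$. Let $x=(p,v)$ be the first entry of the copy of $q$, and let $\Gamma$ be the rest of that copy. Let $p_0$ be the first position and $v_0$ the largest value in $\Gamma$. Apart from $x$, all entries to the left of $\Gamma$ are smaller than $v_0$, or they could replace $x$.

Replace $x$ by $y=(p,v_0-\frac12)$ and $y'=(p_0+\frac12,v)$. Both are left-to-right maxima, so they can occur in a copy of $q$ only as its first entry. The rest of such a copy would be southeast of $x$, so it would be $\Gamma$. However, $\Gamma$ is southeast of neither $y$ nor $y'$. So the new permutation avoids $q$.

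Given $y'$, we find the first entry of $\Gamma$ immediately to its left, and $y$ is the largest entry before that one. So the new permutation and the position of $y'$ determine $\pi$, proving the inequality. It follows that $U_q(z)\le A_q'(z)$ on $(0,R)$, and we can apply Lemma \ref{integral}.
\end{proof}

By \cite[Lemma 5.2]{bb}, we have $A_q(R)<\infty$ whenever $A_q=A_{q'}$ for a pattern $q'$ with $\{q'_1,q'_k\}\ne\{1,k\}$. So Theorem \ref{first} applies to all patterns with $q_1=k$ and $q_k\ne1$. As $A_{21\ominus\rho}=A_{12\ominus\rho}$ \cite{bwx}, it also applies to all patterns $321\ominus\rho$. B\'ona \cite[Theorem 5.1]{skew} recently proved that $A_q(R)<\infty$ if $q=1\ominus\rho\ominus1$ with $\rho$ skew-indecomposable, so these patterns are covered as well.

\subsection{Simple patterns}

An \emph{interval} of a permutation is a set of entries whose positions are consecutive and whose values are consecutive. A permutation is \emph{simple} if it has no proper interval with more than one entry. The \emph{inflation} $\sigma[\gamma_1,\dots,\gamma_m]$ is obtained by replacing the $i$th entry of $\sigma$ by an interval, called a \emph{block}, that has pattern $\gamma_i$.

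Albert and Atkinson \cite{aa} showed that every permutation of length at least two is an inflation of a unique simple $\sigma$ of length at least two. The blocks are also unique, provided that we require $\gamma_1$ to be sum-indecomposable if $\sigma=12$, and skew-indecomposable if $\sigma=21$.

\begin{theorem} \label{simple}
If $q$ is a simple pattern of length at least four, then $U_q(z)$ is not rational.
\end{theorem}

\begin{proof}
If $k=4$, then $q$ is $2413$ or $3142$, and $S_n(q)=\Theta(8^nn^{-5/2})$ by \cite{stankova,bona1342}. In this case, the result follows from \eqref{trivial} and Lemma \ref{integral}. So let $k\ge5$.

An interval contains no entry, one entry, or all entries of a copy of $q$. Therefore, an inflation avoids $q$ if and only if $\sigma$ and all the blocks do. Let $f=A_q-1$, and let $H$ be the generating function of the simple $q$-avoiding permutations of length at least four. The decomposition above yields
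\[
f=z+\frac{2f^2}{1+f}+H(f).
\]
For $0<z<R$, this shows that $f\ge2f^2/(1+f)$, and, after differentiating, that $f'\ge H'(f)f'$. So
\begin{equation} \label{bounded}
f(z)\le1\quad\text{and}\quad H'(f(z))\le1 .
\end{equation}

Let $\pi\in\mathfrak S_n(q,1)$. As $k\ge5$, we can choose an entry $x$ of the copy that is not its first, last, smallest or largest entry. Let $u$ be the entry of $\pi$ immediately to the left of $x$, and let $v$ be the entry immediately below $x$. Then $u\ne v$. Otherwise, $\{u,x\}$ would be an interval, so $u$ would be outside the copy and could replace $x$.

The permutation $\pi\setminus\{x\}$ avoids $q$. Let $I$ be its smallest interval that contains $u$ and $v$, and write $I=\sigma[\gamma_1,\dots,\gamma_m]$ as above. By minimality, $u\in\gamma_i$ and $v\in\gamma_j$ with $i\ne j$. We can recover $\pi$ from the following data.
\begin{itemize}
\item The permutation $\pi\setminus\{x\}$, with $I$ contracted to a marked entry. If that entry is not counted, the generating function is at most $f'$.
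\item The permutation $\sigma$, the pair $(i,j)$, and the blocks other than $\gamma_i$ and $\gamma_j$. The generating function is at most $4+H''(f)$.
\item The patterns of $\gamma_i\cup\{x\}$ and $\gamma_j\cup\{x\}$. As $v\notin\gamma_i$, the entry $x$ is the largest or the smallest entry of $\gamma_i\cup\{x\}$, and $(\sigma,i,j)$ tells us which. So the pattern of this set determines $\gamma_i$ and $u$, and it avoids $q$ by our choice of $x$. Similarly, $x$ is the first or the last entry of $\gamma_j\cup\{x\}$, whose pattern avoids $q$ and determines $\gamma_j$ and $v$. If $x$ is counted only once, the generating function is at most $f^2/z$.
\end{itemize}
Therefore, for $0<z<R$,
\[
U_q(z)\le\frac{f^2}{z}\bigl(4+H''(f)\bigr)f'\le\frac1z\,\frac{d}{dz}\bigl(4f+H'(f)\bigr).
\]
By \eqref{bounded}, we get $\int_{R/2}^RU_q(z)\,dz\le10/R$, and Lemma \ref{integral} completes the proof.
\end{proof}

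The bound on $H'$ in \eqref{bounded} relies on the avoiders being closed under inflation, which fails if $q$ is not simple. We do not know whether $U_q(z)$ is nonrational for every pattern of length at least three.

\end{document}
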